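\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\catC}{\mathsf{C}}
\newcommand{\catD}{\mathsf{D}}
\newcommand{\catK}{\mathsf{K}}
\newcommand{\catL}{\mathsf{L}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}[1]{\underline{#1}}
\newcommand{\lift}[1]{\overline{#1}}
\newcommand{\rto}{\rightsquigarrow}

\title[Monotone Weak Distributive Laws via Tabulations]{Monotone Weak
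Distributive Laws in Categories of Algebras via Tabulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aristote has characterized the monads on a category of algebras that have a
  monotone weak distributive law over the weakly lifted powerset monad. We give
  a short proof of this characterization. A single property of the span that
  represents a relation yields both the description of Kleisli arrows by open
  morphisms and the extension of functors to these arrows. The case of weakly
  lifted monads then follows by taking retracts. The argument does not need
  the algebras to form a regular category, and it gives a formula for the law
  between two weak liftings whenever this law exists.
\end{abstract}

\maketitle

\section{Introduction}

Monads have served as models of computational effects since the work of
Moggi~\cite{Mog89}, and Beck's distributive laws~\cite{Bec69} are the classical
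means of combining two of them. Such laws are often
missing~\cite{KS18,ZM19}: for example, the powerset monad $P$ does not
distribute over itself. Dropping one of the unit axioms gives the \emph{weak}
distributive laws of B\"ohm and Garner~\cite{Boh10,Gar20}. A weak law $TP
\Rightarrow PT$ still produces a monad $\lift P$ on the category $\EM(T)$ of
$T$-algebras, the \emph{weak lifting} of $P$. The Vietoris monad on compact
Hausdorff spaces and the monad of convex subsets both arise in this
way~\cite{Gar20,GP20}.

The laws behind these examples are \emph{monotone}: they come from
order-preserving extensions of functors to relations. Goy, Petri\c{s}an and
Aiguier used the same method to distribute the Vietoris monad weakly over
itself~\cite{GPA21}, and Aristote then determined when this can be done in any
category of algebras. His answer involves \emph{near pullbacks}, the squares
that map onto the corresponding pullback, and \emph{open} morphisms of algebras,
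those $f\colon (A,a) \to (B,b)$ for which the square $f \circ a = b \circ Tf$ is
a near pullback.

\begin{thm*}[{Aristote~\cite[\S 6]{Ari25}}]
  Let $T$ be a monad on $\Set$ with a monotone weak distributive law over $P$,
  and let $S'$ be a monad on $\EM(T)$.
  \begin{enumerate}
  \item There is at most one monotone weak distributive law $S' \lift P
    \Rightarrow \lift P S'$. It exists if and only if $S'$ preserves near
    pullbacks along open morphisms and the naturality squares of $\mu^{S'}$ at
    open morphisms are near pullbacks. In that case $S'$ preserves open
    morphisms.
  \item If $S'$ is a weak lifting of a monad that has a monotone weak
    distributive law over $P$, the law exists if and only if $S'$ preserves open
    morphisms.
  \end{enumerate}
  The same holds for the non-empty powerset monad, with open surjections in
  place of open morphisms.
\end{thm*}

The proof in~\cite{Ari25}, the only one we know of, is carried out over a
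regular base category. It builds a Kleisli adjunction on semi-algebras, proves
that algebras and semi-algebras form regular categories, describes the relations
between algebras, and identifies the Kleisli arrows of $\lift P$ among them. A
separate development extends functors to subcategories of relations, and a
second passage through semi-algebras gives part~(2).

Our aim is to replace this machinery by one observation. Let a relation $\psi$
be represented by a jointly monic span $(f,g)$, and suppose that $\psi \cdot k =
v \cdot u^\dagger$ for some maps $k$, $u$ and $v$, where $\dagger$ denotes the
converse. Then there is a map $e$ with $fe = ku$ and $ge = v$, \emph{and the
square $fe = ku$ is a near pullback}. When $k$ is the structure map of an
algebra, this says at once that a Kleisli arrow of $\lift P$ is a subalgebra and
that its first projection is open. When $k$ is arbitrary, it says at once that
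$\psi \mapsto Fg \cdot (Ff)^\dagger$ is independent of the span and functorial.
The observation can be stated in any category with ordered hom-sets, and it is
inherited by algebras. We can therefore prove the theorem without taking any
pullback or image of algebras.

Several ingredients are classical. We keep Aristote's overall plan, which is to
describe the Kleisli category of $\lift P$ and then extend functors to it. The
existence of $e$ above is the usual universal property of a
tabulation~\cite{FS90,CKW91}. Extending functors to relations goes back to
Barr~\cite{Bar70}, and in regular categories to~\cite{CKW91,Sch06}. The argument
for uniqueness by preservation of adjoints can be found in~\cite{dM92}, and
formulations by exact squares in~\cite{Her11,BKPV13,KMJ19}; see~\cite{GHNSW26}
for a recent treatment over $\Set$. The way we factor a Kleisli arrow through a
split idempotent is taken from the proof of~\cite[Lemma~12]{Gar20}, and
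restricting an adjunction to a retract is folklore.

The paper proceeds as follows. Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:tab} introduces tabulations and proves the extension theorem,
Section~\ref{sec:kleisli} lifts tabulations to algebras, and
Section~\ref{sec:laws} deduces the characterization. No result of~\cite{Ari25}
is used, and our references to it follow the numbering of its extended version.

In summary:
\begin{itemize}
\item we isolate a property of tabulations (Definition~\ref{def:tab}) from which
  the extension theorem~\cite[Theorem~4.10]{Ari25} follows by one computation
  (Theorem~\ref{thm:ext});
\item we show that this property passes to algebras (Theorem~\ref{thm:alg}),
  which recovers the description of Kleisli arrows~\cite[Theorem~5.8]{Ari25}
  (Corollary~\ref{cor:continuous});
\item we prove the characterization over any base with such tabulations
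  (Theorem~\ref{thm:main}), with the theorem above as a special case
  (Corollary~\ref{cor:set}), and we obtain a formula for the law
  (Remark~\ref{rem:formula}).
\end{itemize}

\section{Preliminary: Weak Extensions and Weak Liftings}\label{sec:prelim}

We recall here the two facts about weak distributive laws that we need, both due
to B\"ohm and Garner~\cite{Boh10,Gar20}. A monad $T$ on a category $\catC$ has
unit $\eta^T$, multiplication $\mu^T$ and Kleisli category $\Kl(T)$. The
forgetful functor $\EM(T) \to \catC$ is written $U$, and is often omitted on
arrows.

\subsection{Ordered Categories and Monotone Laws}

\begin{defi}[ordered category]
  An \emph{ordered category over $\catC$} is a category $\catK$ with partially
  ordered hom-sets and monotone composition, together with an
  identity-on-objects functor $\catC \to \catK$.
\end{defi}

We leave this functor implicit. Arrows of $\catK$ are written $\psi\colon X \rto
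Y$ and composed with a dot. Arrows of $\catC$ are composed with $\circ$ or by
juxtaposition.

\begin{defi}[monotone extensions]
  Let $\catK$ and $\catL$ be ordered categories over $\catC$ and $\catD$. A
  \emph{monotone extension} of $F\colon \catC \to \catD$ is an order-preserving
  functor $\ext F\colon \catK \to \catL$ that agrees with $F$ on the objects and
  arrows of $\catC$. Given such extensions of $F$ and $G$, a natural
  transformation $\alpha\colon F \Rightarrow G$ \emph{extends} if $\alpha_Y
  \cdot \ext F \psi = \ext G \psi \cdot \alpha_X$ for all $\psi\colon X \rto Y$.
  A \emph{monotone weak extension} of a monad $T$ to $\catK$ is a monotone
  extension $\ext T\colon \catK \to \catK$ for which $\mu^T$ extends to $\ext
  T\,\ext T \Rightarrow \ext T$.
\end{defi}

A \emph{weak distributive law} of $T$ over a monad $R$ is a natural
transformation $\sigma\colon TR \Rightarrow RT$ such that
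\[
  \sigma \circ T\eta^R = \eta^R T, \qquad
  \sigma \circ T\mu^R = \mu^R T \circ R\sigma \circ \sigma R, \qquad
  \sigma \circ \mu^T R = R\mu^T \circ \sigma T \circ T\sigma .
\]
By~\cite[Proposition~11]{Gar20}, these laws are in bijection with the extensions
of $T$ and $\mu^T$ to $\Kl(R)$, through $\ext T \psi = \sigma_Y \circ T\psi$ for
$\psi\colon X \to RY$; in particular $\sigma_Y = \ext T(\id_{RY})$. When
$\Kl(R)$ is ordered, the law is \emph{monotone} if $\ext T$ is.

\subsection{Weak Liftings}

\begin{defi}[weak lifting]
  A \emph{weak lifting} of a monad $(S,\eta,\mu)$ on $\catC$ to $\EM(T)$ is a
  monad $(\lift S, \lift\eta, \lift\mu)$ on $\EM(T)$ with natural
  transformations $\iota\colon U\lift S \Rightarrow SU$ and $\pi\colon SU
  \Rightarrow U\lift S$ such that $\pi\iota = \id$ and
  \begin{equation}\label{eq:lifting}
    \iota \circ U\lift\eta = \eta U, \qquad
    \iota \circ U\lift\mu = \mu U \circ \iota^{(2)}, \qquad
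    \pi \circ \mu U = U\lift\mu \circ \pi^{(2)},
  \end{equation}
  where $\iota^{(2)} = S\iota \circ \iota\lift S$ and $\pi^{(2)} = \pi\lift S
  \circ S\pi$.
\end{defi}

Suppose that idempotents split in $\catC$. A weak law $\sigma\colon TR
\Rightarrow RT$ then determines a weak lifting $\lift R$, constructed as
follows~\cite[Proposition~13]{Gar20}. For an algebra $(B,b)$, put $b^\sigma = Rb
\circ \sigma_B\colon TRB \to RB$. The carrier of $\lift R(B,b)$ splits the
idempotent $b^\sigma \circ \eta^T_{RB}$, and its structure map $\lift b$ is the
restriction of $b^\sigma$:
\begin{equation}\label{eq:split}
  \iota \circ \pi = b^\sigma \circ \eta^T_{RB}, \qquad
  \iota \circ \lift b = b^\sigma \circ T\iota .
\end{equation}
If $\Kl(R)$ is ordered, we order $\Kl(\lift R)$ by declaring $h \le h'$ when
$\iota h \le \iota h'$.

\section{Tabulations and Monotone Extensions}\label{sec:tab}

This section states the property on which the proof rests, checks it for
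relations, and derives the extension theorem from it. Throughout, $\catK$ is an
ordered category over $\catC$.

\subsection{Exact Squares and Tabulations}

Call an arrow $f$ of $\catC$ \emph{transposable} if it has a right adjoint in
$\catK$, that is, an arrow $f^\dagger$ with $\id \le f^\dagger \cdot f$ and $f
\cdot f^\dagger \le \id$. Right adjoints are unique. Identities and composites
of transposable arrows are transposable, with $(fu)^\dagger = u^\dagger \cdot
f^\dagger$. A monotone extension $\ext F$ preserves the two inequalities, so if
$f$ is transposable then so is $Ff$, and
\begin{equation}\label{eq:adjoint}
  \ext F(f^\dagger) = (Ff)^\dagger .
\end{equation}

\begin{defi}[exact square]
  A commutative square in $\catC$
  \begin{equation}\label{eq:square}
    \begin{tikzcd}
      W \arrow[r,"e"] \arrow[d,"u"'] & E \arrow[d,"f"] \\
      Z \arrow[r,"k"'] & X
    \end{tikzcd}
  \end{equation}
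  is \emph{exact} in $\catK$ if its \emph{vertical} arrows $u$ and $f$ are
  transposable and $e \cdot u^\dagger = f^\dagger \cdot k$.
\end{defi}

When we write a square as an equation $fe = ku$, the vertical arrows are always
the first and the last. Thus the naturality square $Gf \circ \alpha_X = \alpha_Y
\circ Ff$ has vertical arrows $Gf$ and $Ff$.

\begin{defi}[tabulation]\label{def:tab}
  A \emph{tabulation} of $\psi\colon X \rto Y$ is a jointly monic span $X
  \xleftarrow{f} E \xrightarrow{g} Y$ in $\catC$, with $f$ transposable and
  $\psi = g \cdot f^\dagger$, that has the following property. For every
  transposable $u\colon W \to Z$ and all $v\colon W \to Y$ and $k\colon Z \to X$
  in $\catC$:
  \begin{enumerate}
  \item[(T1)] if $v \cdot u^\dagger \le \psi \cdot k$, there is a (necessarily
    unique) $e\colon W \to E$ in $\catC$ with $fe = ku$ and $ge = v$;
  \item[(T2)] if $v \cdot u^\dagger = \psi \cdot k$, this square $fe = ku$ is
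    moreover exact.
  \end{enumerate}
  We call $\catK$ \emph{tabular} if each of its arrows has a tabulation.
\end{defi}

\subsection{Subcategories of Relations}

Let $\catC$ be a regular category. The ordered category $\Rel(\catC)$ has the
subobjects of $X \times Y$ as arrows $X \rto Y$, composed by taking a pullback
and then an image~\cite[\S 1]{CKW91}. Every arrow $u$ of $\catC$ is transposable
in it, $u^\dagger$ being the converse of the graph of $u$, and $v \cdot
u^\dagger$ is the image of $\langle u,v \rangle$. A commutative square is a
\emph{near pullback} if its comparison with the pullback is a regular
epimorphism.

\begin{lem}\label{lem:rel}
  In $\Rel(\catC)$, the exact squares are the near pullbacks, and every jointly
  monic span $(f,g)$ is a tabulation of $g \cdot f^\dagger$.
\end{lem}
\begin{proof}
  Let $Z \xleftarrow{p} Q \xrightarrow{q} E$ be the pullback of $k$ and $f$, so
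  that $f^\dagger \cdot k$ is the subobject $\langle p,q \rangle$. If $c\colon W
  \to Q$ is the comparison arrow of~\eqref{eq:square}, then $e \cdot u^\dagger$
  is the image of $\langle p,q \rangle c$. It equals $f^\dagger \cdot k$ if and
  only if $c$ is a regular epimorphism.

  Now let $(f,g)$ be jointly monic and $\psi = g \cdot f^\dagger$. The arrow
  $\langle p, gq \rangle$ is monic, because $fq = kp$ and both $(f,g)$ and
  $(p,q)$ are jointly monic. It therefore represents $\psi \cdot k$. If $v \cdot
  u^\dagger \le \psi \cdot k$, then $\langle u,v \rangle = \langle p, gq \rangle
  c$ for some $c$, and $e = qc$ satisfies (T1). If equality holds, $c$ is a
  regular epimorphism. Since $c$ is the comparison arrow of the square $fe =
  ku$, this proves (T2).
\end{proof}

\begin{exa}[the setting of~\cite{Ari25}]\label{ex:gamma}
  Let $\Gamma$ be a class of arrows of $\catC$ closed under precomposition with
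  isomorphisms. Suppose that the relations represented by jointly monic spans
  $(f,g)$ with $f \in \Gamma$ form a subcategory $\catC \cdot \Gamma^\dagger$ of
  $\Rel(\catC)$ containing all graphs. The converse of $f$ is represented by
  $(f,\id)$, so by uniqueness of adjoints the transposable arrows of $\catC
  \cdot \Gamma^\dagger$ are those of $\Gamma$. By Lemma~\ref{lem:rel}, $\catC
  \cdot \Gamma^\dagger$ is tabular. Its exact squares are the \emph{near
  pullbacks along $\Gamma$}, meaning those whose vertical arrows lie in
  $\Gamma$.

  On $\Set$, the Kleisli category of $P$ is of this form with $\Gamma$ the class
  of all functions. So is that of the non-empty powerset monad $P_*$, with
  $\Gamma$ the class of surjections.
\end{exa}

\subsection{The Extension Theorem}

\begin{thm}\label{thm:ext}
  Let $\catK$ be tabular over $\catC$, and let $\catL$ be any ordered category
  over $\catD$.
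  \begin{enumerate}
  \item A functor $F\colon \catC \to \catD$ has a monotone extension $\catK \to
    \catL$ if and only if it preserves exact squares. The extension is unique,
    and $\ext F(g \cdot f^\dagger) = Fg \cdot (Ff)^\dagger$.
  \item A natural transformation between two such functors extends if and only
    if its naturality squares at transposable arrows are exact.
  \end{enumerate}
  The two ``only if'' statements hold even when $\catK$ is not tabular.
\end{thm}
\begin{proof}
  (1) By~\eqref{eq:adjoint}, a monotone extension preserves exact squares and is
  given by the stated formula.

  Conversely, let $F$ preserve exact squares. It preserves transposable arrows,
  since the square $f \circ \id = \id \circ f$ is exact for transposable $f$.
  Choose a tabulation $(f,g)$ of each $\psi$ and set $\ext F \psi = Fg \cdot
  (Ff)^\dagger$. Whenever $v \cdot u^\dagger = \psi \cdot k$, applying $F$ to
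  the exact square of (T2) gives
  \begin{equation}\label{eq:key}
    Fv \cdot (Fu)^\dagger = Fg \cdot Fe \cdot (Fu)^\dagger
    = Fg \cdot (Ff)^\dagger \cdot Fk = \ext F \psi \cdot Fk .
  \end{equation}
  With $k = \id$, this shows that $\ext F(v \cdot u^\dagger) = Fv \cdot
  (Fu)^\dagger$ for all $v$ and all transposable $u$. In particular $\ext F$
  agrees with $F$ on $\catC$, identities included. Given composable $\psi$ and
  $\chi$, write $\chi = k \cdot w^\dagger$ and then $\psi \cdot k = v \cdot
  u^\dagger$. Then $\psi \cdot \chi = v \cdot (wu)^\dagger$, and
  by~\eqref{eq:key}
  \[
    \ext F(\psi \cdot \chi) = Fv \cdot (Fu)^\dagger \cdot (Fw)^\dagger
    = \ext F \psi \cdot Fk \cdot (Fw)^\dagger = \ext F \psi \cdot \ext F \chi .
  \]
  Finally, if $v \cdot u^\dagger \le \psi$, then (T1) gives $e$ with $fe = u$
  and $ge = v$. Hence
  \[
    Fv \cdot (Fu)^\dagger
    \le Fg \cdot (Ff)^\dagger \cdot Ff \cdot Fe \cdot (Fu)^\dagger
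    = \ext F \psi \cdot Fu \cdot (Fu)^\dagger \le \ext F \psi ,
  \]
  so $\ext F$ is monotone.

  (2) For transposable $f\colon X \to Y$, naturality of $\alpha\colon F
  \Rightarrow G$ at $f^\dagger$ reads $\alpha_X \cdot (Ff)^\dagger =
  (Gf)^\dagger \cdot \alpha_Y$, which is exactness of the naturality square at
  $f$. These arrows $f^\dagger$ and the arrows of $\catC$ generate $\catK$.
\end{proof}

For $\catK = \catC \cdot \Gamma^\dagger$ and $\catL = \catD \cdot
\Delta^\dagger$, this is~\cite[Theorem~4.10]{Ari25}. In particular, a functor
between regular categories extends monotonically to all relations if and only if
it is \emph{nearly cartesian}, that is, preserves near pullbacks.

\section{Kleisli Categories of Weak Liftings}\label{sec:kleisli}

To apply Theorem~\ref{thm:ext} to $\Kl(\lift R)$, we must show that this
category is tabular. We first express its arrows in terms of $\Kl(R)$, and then
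lift their tabulations.

\subsection{Kleisli Arrows between Algebras}

Let $\catK$ be an ordered category over $\catC$, and let $T$ be a monad on
$\catC$ whose endofunctor has a monotone extension $\ext T\colon \catK \to
\catK$. Write $\catK^T$ for the ordered category over $\EM(T)$ whose arrows
$(A,a) \rto (B,b)$ are the arrows $\psi\colon A \rto B$ of $\catK$ satisfying
\begin{equation}\label{eq:hom}
  \psi \cdot a = b \cdot \ext T \psi .
\end{equation}
Its composition and order are those of $\catK$. The next statement
is~\cite[Proposition~5.1]{Ari25}; its proof makes no use of the order.

\begin{prop}\label{prop:kleisli}
  Suppose that idempotents split in $\catC$, and let $\lift R$ be the weak
  lifting given by a monotone weak law $\sigma\colon TR \Rightarrow RT$. Then $h
  \mapsto \iota h$ is an isomorphism $\Kl(\lift R) \cong \Kl(R)^T$ of ordered
  categories over $\EM(T)$.
\end{prop}
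\begin{proof}
  For $\psi\colon A \to RB$, equation~\eqref{eq:hom} reads $\psi \circ a =
  b^\sigma \circ T\psi$ in $\catC$. Since $\iota$ is monic, \eqref{eq:split}
  shows that an arrow $h\colon A \to U\lift R(B,b)$ is a morphism of algebras if
  and only if $\iota h$ satisfies this equation. Every solution $\psi$ factors
  through $\iota$, because
  \[
    \psi = \psi \circ a \circ \eta^T_A = b^\sigma \circ T\psi \circ \eta^T_A
    = b^\sigma \circ \eta^T_{RB} \circ \psi = \iota\pi\psi .
  \]
  So $h \mapsto \iota h$ is bijective on hom-sets. It preserves pure arrows and
  composition by~\eqref{eq:lifting} and naturality of $\iota$: we have $\iota
  \circ \lift\eta \circ f = \eta \circ f$ and $\iota \circ \lift\mu \circ \lift
  R h' \circ h = \mu \circ R(\iota h') \circ \iota h$.
\end{proof}

\subsection{Tabulations Lift to Algebras}

\begin{defi}[open morphisms]
  A morphism of algebras $f\colon (A,a) \to (B,b)$ is \emph{$\catK$-open} if the
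  square $f \circ a = b \circ Tf$ is exact in $\catK$.
\end{defi}

For $\catK = \Rel(\catC)$ these are the \emph{open} morphisms
of~\cite{CCT14,Ari25}. For $\catK = \catC \cdot \Gamma^\dagger$ they are the open
morphisms that lie in $\Gamma$.

A morphism $f$ is transposable in $\catK^T$ if and only if it is transposable in
$\catK$ and $f^\dagger$ satisfies~\eqref{eq:hom}. By~\eqref{eq:adjoint}, the
latter condition is $f^\dagger \cdot b = a \cdot (Tf)^\dagger$. Hence
\emph{the transposable arrows of $\catK^T$ are the $\catK$-open morphisms}, and
\begin{equation}\label{eq:exactT}
  \text{a square is exact in } \catK^T \iff
  \text{it is exact in } \catK \text{ and its vertical arrows are }
  \catK\text{-open}.
\end{equation}

\begin{thm}\label{thm:alg}
  Let $\psi\colon (A,a) \rto (B,b)$ be an arrow of $\catK^T$ with a tabulation
  $A \xleftarrow{f} E \xrightarrow{g} B$ in $\catK$. There is a unique algebra
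  structure on $E$ making $f$ and $g$ morphisms. For this structure, $f$ is
  $\catK$-open and $(f,g)$ is a tabulation of $\psi$ in $\catK^T$. In
  particular, if $\catK$ is tabular then so is $\catK^T$.
\end{thm}
\begin{proof}
  By~\eqref{eq:adjoint}, equation~\eqref{eq:hom} says that $\psi \cdot a = (b
  \circ Tg) \cdot (Tf)^\dagger$. Apply (T1) and (T2) with $k = a$, $u = Tf$ and
  $v = b \circ Tg$. We obtain a unique $r\colon TE \to E$ with
  \[
    f \circ r = a \circ Tf, \qquad g \circ r = b \circ Tg,
  \]
  and the first of these squares is exact. The algebra axioms for $r$ hold after
  composition with $f$ and with $g$, so they hold by joint monicity. Thus
  $(E,r)$ is an algebra, $f$ is $\catK$-open, and $\psi = g \cdot f^\dagger$ in
  $\catK^T$.

  Now let $u$, $v$ and $k$ be morphisms of algebras as in (T1), with $u$
  $\catK$-open, and take the arrow $e$ given by (T1) in $\catK$. Both $fe = ku$
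  and $ge = v$ are morphisms, so $e$ is a morphism by joint monicity. This is
  (T1) in $\catK^T$, and (T2) follows from~\eqref{eq:exactT}.
\end{proof}

\subsection{Continuous Relations}\label{sec:continuous}

This subsection translates the above into the language of relations between
algebras used in~\cite{Ari25}. The proof of Theorem~\ref{thm:main} does not
depend on it. We take $\catC$ regular and the endofunctor $T$ nearly cartesian,
with monotone extension $\ext T$ to $\Rel(\catC)$. The first lemma is standard.

\begin{lem}\label{lem:regular}
  $\EM(T)$ is regular, and $U$ preserves and reflects finite limits and regular
  epimorphisms, hence near pullbacks.
\end{lem}
\begin{proof}
  An arrow $e$ is a regular epimorphism if and only if the square $\id \circ e =
  \id \circ e$ is a near pullback, so $T$ preserves regular epimorphisms. Factor
  a morphism $(A,a) \to (B,b)$ in $\catC$ as a regular epimorphism $e$ followed
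  by a monomorphism $m$. The diagonal of the square $m \circ (ea) = (b \circ Tm)
  \circ Te$ is an algebra structure on the image, for which $e$ and $m$ are
  morphisms. Since $U$ creates limits and reflects isomorphisms, it follows that
  the extremal epimorphisms of $\EM(T)$ are the morphisms that are regular
  epimorphisms in $\catC$, and that they are stable under pullback. A finitely
  complete category with stable (extremal epi, mono) factorizations is regular,
  and its extremal epimorphisms are regular~\cite[A1.3.3--4]{Joh02}.
\end{proof}

So $U$ induces a functor $\Rel(\EM(T)) \to \Rel(\catC)$. It is an order-embedding
on hom-sets, since a factorization of a morphism through a monic morphism is a
morphism. A relation between algebras is \emph{continuous} if the left leg of
its jointly monic span is open. A monad is a \emph{sub-power-object monad} if
its Kleisli category is a subcategory of relations, with the graphs as pure
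arrows.

\begin{cor}[{\cite[Theorem~5.8]{Ari25}}]\label{cor:continuous}
  A relation $\psi\colon (A,a) \rto (B,b)$ in $\EM(T)$ is continuous if and only
  if $U\psi \cdot a = b \cdot \ext T U\psi$. Let moreover $R$ be a
  sub-power-object monad such that $\ext T$ restricts to $\Kl(R)$ and $\mu^T$
  extends to it. Then $\lift R$ is a sub-power-object monad, and its Kleisli
  arrows are the continuous relations $\psi$ with $U\psi$ in $\Kl(R)$.
\end{cor}
\begin{proof}
  If $f$ is open, then $f^\dagger$ lies in $\Rel(\catC)^T$, and so does $g \cdot
  f^\dagger$ for any morphism $g$. Conversely, by Lemma~\ref{lem:rel} and
  Theorem~\ref{thm:alg}, a jointly monic span representing an arrow of
  $\Rel(\catC)^T$ is in a unique way a span of algebras, and its left leg is
  open. So $U$ identifies the continuous relations with the arrows of
  $\Rel(\catC)^T$. By Proposition~\ref{prop:kleisli}, $\Kl(\lift R)$ consists of
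  those among them that lie in $\Kl(R)$.
\end{proof}

\section{Existence of Monotone Laws in Categories of Algebras}\label{sec:laws}

The first part of the characterization is now immediate. For the second we use
that $U\lift S$ is a retract of $SU$.

\subsection{Retracts Preserve Exactness}

A diagram $D'$ in $\catC$ is a \emph{retract} of a diagram $D$ of the same shape
if there are natural transformations $\iota\colon D' \Rightarrow D$ and
$\pi\colon D \Rightarrow D'$ with $\pi\iota = \id$.

\begin{lem}\label{lem:retract}
  In any ordered category over $\catC$, a retract $f'$ of a transposable arrow
  $f$ is transposable, with $f'^\dagger = \pi \cdot f^\dagger \cdot \iota$. A
  retract of an exact square is exact.
\end{lem}
\begin{proof}
  We have
  \[
    f' \cdot \pi \cdot f^\dagger \cdot \iota
    = \pi \cdot f \cdot f^\dagger \cdot \iota \le \id, \qquad
    \pi \cdot f^\dagger \cdot \iota \cdot f'
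    = \pi \cdot f^\dagger \cdot f \cdot \iota \ge \id .
  \]
  For a retract $f'e' = k'u'$ of an exact square $fe = ku$, it follows that
  \[
    f'^\dagger \cdot k' = \pi \cdot f^\dagger \cdot k \cdot \iota
    = \pi \cdot e \cdot u^\dagger \cdot \iota = e' \cdot u'^\dagger . \qedhere
  \]
\end{proof}

\subsection{The Characterization}

\begin{thm}\label{thm:main}
  Let $\catC$ be a category in which idempotents split, and let $R$ be a monad on
  $\catC$ such that $\catK = \Kl(R)$ is ordered and tabular. Let $T$ be a monad
  with a monotone weak distributive law over $R$, giving a weak lifting $\lift
  R$. Let $S'$ be a monad on $\EM(T)$.
  \begin{enumerate}
  \item There is at most one monotone weak distributive law $S' \lift R
    \Rightarrow \lift R S'$. It exists if and only if $S'$ preserves the exact
    squares~\eqref{eq:exactT} of $\catK^T$ and the naturality squares of
    $\mu^{S'}$ at $\catK$-open morphisms are exact. In that case $S'$ preserves
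    $\catK$-open morphisms.
  \item Let $\catL$ be $\catK$, or any ordered category over $\catC$ that
    contains $\catK$ with the induced order. Suppose that $S' = \lift S$ is a
    weak lifting of a monad $S$ that has a monotone weak extension $\ext S$ to
    $\catL$. Then the law exists if and only if $\lift S$ preserves $\catK$-open
    morphisms. The corresponding extension of $\lift S$ to $\catK^T$ is
    $\psi \mapsto \pi \cdot \ext S \psi \cdot \iota$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) Monotone weak laws correspond to monotone weak extensions of $S'$ to
  $\Kl(\lift R)$. This category is $\catK^T$ by Proposition~\ref{prop:kleisli},
  it is tabular by Theorem~\ref{thm:alg}, and its transposable arrows are the
  $\catK$-open morphisms. Apply Theorem~\ref{thm:ext} and~\eqref{eq:adjoint}.

  (2) Necessity is part of (1). Suppose that $\lift S$ preserves $\catK$-open
  morphisms. The squares to be checked in (1) then have $\catK$-open vertical
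  arrows. Their transposes are the same in $\catK$ and in $\catL$, so
  by~\eqref{eq:exactT} it suffices to show that the underlying squares are exact
  in $\catL$.
  \begin{itemize}
  \item If $D$ is exact in $\catK^T$, then $U\lift S D$ is a retract of $SUD$
    through $\iota$ and $\pi$.
  \item If $f$ is $\catK$-open, the naturality square of $U\lift\mu$ at $f$ is a
    retract of that of $\mu^S$ at $Uf$, by~\eqref{eq:lifting}. The retraction is
    given by $\iota^{(2)}$ and $\pi^{(2)}$ at the two left corners, and by
    $\iota$ and $\pi$ at the two right corners.
  \end{itemize}
  In both cases the square involving $S$ is exact in $\catL$, by the ``only if''
  statements of Theorem~\ref{thm:ext}. Its retract is exact by
  Lemma~\ref{lem:retract}. The same lemma shows that the extension sends $\psi =
  g \cdot f^\dagger$ to
  \[
    \lift S g \cdot (\lift S f)^\dagger
    = \lift S g \cdot \pi \cdot (Sf)^\dagger \cdot \iota
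    = \pi \cdot Sg \cdot (Sf)^\dagger \cdot \iota
    = \pi \cdot \ext S \psi \cdot \iota . \qedhere
  \]
\end{proof}

The general setting of~\cite[\S\S 5.2 and 6.1]{Ari25} is the case where $\catC$
is regular, $\catK = \catC \cdot \Gamma^\dagger$ and $\catL = \Rel(\catC)$. There
$T$ is also assumed to be nearly cartesian on all of $\catC$, which
Theorem~\ref{thm:main} does not require. Over $\Set$ we obtain the theorem of
the introduction, which includes~\cite[Corollary~6.2]{Ari25}.

\begin{cor}\label{cor:set}
  Aristote's theorem holds as stated in the introduction, both for $\lift P$ and
  for $\lift{P_*}$.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:ext}, $T$ is nearly cartesian. By Lemma~\ref{lem:regular},
  near pullbacks in $\EM(T)$ are then the squares that are near pullbacks in
  $\Set$. For $\lift P$, apply Theorem~\ref{thm:main} with $\catK = \catL =
  \Rel(\Set)$; the exact squares of $\catK^T$ are the near pullbacks along open
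  morphisms.

  A function $f$ is surjective if and only if $f \cdot f^\dagger = \id$, and
  $\ext T$ preserves this equation. So $\ext T$ restricts to $\Kl(P_*)$, which
  gives the monotone weak law of $T$ over $P_*$ that defines $\lift{P_*}$. Apply
  Theorem~\ref{thm:main} with $\catK = \Kl(P_*)$ and $\catL = \Rel(\Set)$. The
  $\catK$-open morphisms are now the open surjections.
\end{proof}

\begin{rem}[a formula for the law]\label{rem:formula}
  In Theorem~\ref{thm:main}(2), take $\catL = \catK$, so that $\ext S$ comes
  from a monotone weak law $\tau\colon SR \Rightarrow RS$, and suppose that the
  monotone law $\lambda\colon \lift S\,\lift R \Rightarrow \lift R\,\lift S$
  exists. Its component at an algebra $B$ is the value of the extension of
  $\lift S$ at $\id_{\lift R B}$, and Proposition~\ref{prop:kleisli} turns this
  Kleisli arrow into $\iota^R_B$. The formula of the theorem therefore gives
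  \[
    \iota^R_{\lift S B} \circ \lambda_B
    = R\pi^S_B \circ \tau_{UB} \circ S\iota^R_B \circ \iota^S_{\lift R B} .
  \]
  For the Vietoris monad over itself, this identity is checked by hand in the
  proof of~\cite[Lemma~3.1]{Ari25}, and it is the starting point of that paper.
  We see that it holds for every monotone law between two such weak liftings.
\end{rem}

\section{Conclusion}

We have derived Aristote's characterization from one property of tabulations.
This property holds for relations, passes to algebras, and is enough to extend
functors. Regularity of the category of algebras serves only to restate the
outcome in terms of relations between algebras. We have not revisited the
results of~\cite{Ari25} on the Yang--Baxter equation, nor its applications,
which check the conditions of the theorem for particular monads.

Since Theorem~\ref{thm:main} asks only for an ordered and tabular Kleisli
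category, a natural next question is which monads beyond those of
Example~\ref{ex:gamma} have one. It would also be worth looking for a version of
(T2) suited to the monotone relations between posets studied
in~\cite{BKPV13,KMJ19}.

\begin{thebibliography}{GHNSW26}

\bibitem[Ari25]{Ari25} Q.~Aristote. Monotone weak distributive laws over the
  lifted powerset monad in categories of algebras. arXiv:2507.13058. Extended
  version of a paper in \emph{STACS 2025}, LIPIcs 327.

\bibitem[Bar70]{Bar70} M.~Barr. Relational algebras. In \emph{Reports of the
  Midwest Category Seminar IV}, Lecture Notes in Math.\ 137, 39--55, 1970.

\bibitem[Bec69]{Bec69} J.~Beck. Distributive laws. In \emph{Seminar on Triples
  and Categorical Homology Theory}, Lecture Notes in Math.\ 80, 119--140, 1969.

\bibitem[BKPV13]{BKPV13} M.~B\'ilkov\'a, A.~Kurz, D.~Petri\c{s}an and
  J.~Velebil. Relation lifting, with an application to the many-valued cover
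  modality. \emph{Log.\ Methods Comput.\ Sci.} 9(4), 2013.

\bibitem[B\"oh10]{Boh10} G.~B\"ohm. The weak theory of monads. \emph{Adv.\
  Math.} 225, 1--32, 2010.

\bibitem[CCT14]{CCT14} M.~M.~Clementino, E.~Colebunders and W.~Tholen. Lax
  algebras as spaces. In \emph{Monoidal Topology}, Cambridge University Press,
  2014.

\bibitem[CKW91]{CKW91} A.~Carboni, G.~M.~Kelly and R.~J.~Wood. A 2-categorical
  approach to change of base and geometric morphisms I. \emph{Cah.\ Topol.\
  G\'eom.\ Diff\'er.\ Cat\'eg.} 32, 47--95, 1991.

\bibitem[dM92]{dM92} O.~de Moor. \emph{Categories, Relations and Dynamic
  Programming}. D.Phil.\ thesis, University of Oxford, 1992.

\bibitem[FS90]{FS90} P.~J.~Freyd and A.~Scedrov. \emph{Categories, Allegories}.
  North-Holland, 1990.

\bibitem[Gar20]{Gar20} R.~Garner. The Vietoris monad and weak distributive laws.
  \emph{Appl.\ Categ.\ Structures} 28, 339--354, 2020. arXiv:1811.00214.

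\bibitem[GHNSW26]{GHNSW26} S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and
  P.~Wild. The only distributive law over the powerset monad is the one you
  know. arXiv:2602.13144, 2026.

\bibitem[GP20]{GP20} A.~Goy and D.~Petri\c{s}an. Combining probabilistic and
  non-deterministic choice via weak distributive laws. In \emph{LICS 2020}.

\bibitem[GPA21]{GPA21} A.~Goy, D.~Petri\c{s}an and M.~Aiguier. Powerset-like
  monads weakly distribute over themselves in toposes and compact Hausdorff
  spaces. In \emph{ICALP 2021}, LIPIcs 198, article 132.

\bibitem[Her11]{Her11} C.~Hermida. A categorical outlook on relational
  modalities and simulations. \emph{Inform.\ and Comput.} 209, 1505--1517, 2011.

\bibitem[Joh02]{Joh02} P.~T.~Johnstone. \emph{Sketches of an Elephant}, vol.~1.
  Oxford University Press, 2002.

\bibitem[KMJ19]{KMJ19} A.~Kurz, A.~Moshier and A.~Jung. Stone duality for
  relations. arXiv:1912.08418, 2019.

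\bibitem[KS18]{KS18} B.~Klin and J.~Salamanca. Iterated covariant powerset is
  not a monad. \emph{Electron.\ Notes Theor.\ Comput.\ Sci.} 341, 261--276,
  2018.

\bibitem[Mog89]{Mog89} E.~Moggi. Computational lambda-calculus and monads. In
  \emph{LICS 1989}.

\bibitem[Sch06]{Sch06} C.~Schubert. \emph{Lax Algebras: A Scenic Approach}. PhD
  thesis, Universit\"at Bremen, 2006.

\bibitem[ZM19]{ZM19} M.~Zwart and D.~Marsden. No-go theorems for distributive
  laws. In \emph{LICS 2019}.

\end{thebibliography}

\end{document}
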